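\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathbb{A}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Subgroups of bounded rank in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finiteness theorem of Weidmann and Weller for subgroups of bounded rank is extended to relatively hyperbolic groups with torsion and with arbitrary peripheral subgroups. If all relatively finitely generated subgroups are relatively quasiconvex, then the subgroups of bounded relative rank are assembled from parabolic groups and finitely many further pieces. A marked form of finiteness of isomorphism classes then holds for the group if and only if it holds for the peripheral subgroups. Torsion-free examples show that the markings are needed, and that the structure theorem fails under ordinary local relative quasiconvexity.
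\end{abstract}

\section*{Introduction}

Up to conjugacy, a finitely presented one-ended group has only finitely many isomorphic copies in a torsion-free hyperbolic group. This theorem of Gromov \cite{Gr} was extended by Delzant \cite{De} to groups with torsion, and Dahmani \cite{Da} proved a relative version. If only the number of generators is prescribed, then finiteness fails, as the cyclic covers of a fibered hyperbolic $3$-manifold show.

\smallskip
In this example the fiber is not quasiconvex. Kapovich and Weidmann \cite{KW1} proved that a locally quasiconvex hyperbolic group has finitely many conjugacy classes of one-ended $n$-generated subgroups, provided that non-trivial torsion elements have finite centralizers. Weidmann and Weller \cite{WW} treated torsion-free groups that are hyperbolic relative to noetherian subgroups. They showed that the $n$-generated locally relatively quasiconvex subgroups are represented by finitely many classes of graphs of groups. If the peripheral subgroups are Abelian, these subgroups fall into finitely many isomorphism classes. The case of groups with torsion is discussed in \cite[Section~5]{WW} but left open.

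\smallskip
We remove the restrictions on torsion and on the peripheral subgroups. Throughout, $G$ is a finitely generated group that is hyperbolic relative to a finite, possibly empty, family $\PP$ of subgroups. The first result needs no quasiconvexity hypothesis. For torsion-free hyperbolic groups a dichotomy of this kind underlies \cite{KW2}.

\begin{theorem}\label{thm:A}
Suppose that the members of $\PP$ are virtually Abelian, and let $n\in\N$. There are finitely generated subgroups $W_1,\dots,W_m$, none of them relatively quasiconvex, such that the $n$-generated subgroups of $G$ that contain no conjugate of any $W_i$ fall into finitely many isomorphism classes. In particular, if $G$ is locally relatively quasiconvex, then it has finitely many isomorphism classes of $n$-generated subgroups.
\end{theorem}

For general $\PP$ it is natural to count generators relative to $\PP$. A subgroup is \emph{parabolic} if it is conjugate into a member of $\PP$. It has \emph{relative rank at most $n$} if it is generated by at most $n$ subgroups, each cyclic or parabolic. We call $G$ \emph{strongly locally relatively quasiconvex} if every subgroup of finite relative rank is relatively quasiconvex. For noetherian peripheral subgroups this is the same as local relative quasiconvexity. The condition was studied by Mart\'inez-Pedroza and Wise. It holds for the one-relator products $(A*B)/\langle\!\langle w^m\rangle\!\rangle$ relative to arbitrary factors $A$ and $B$, if $w$ is cyclically reduced of length $|w|\ge2$ and $m>3|w|$ \cite[Theorem~1.7]{MW2}.

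\begin{theorem}\label{thm:B}
Let $G$ be strongly locally relatively quasiconvex and $n\in\N$. There are $r\in\N$ and a finite set $\mathcal R$ of finitely generated subgroups of $G$ such that every subgroup $H$ of relative rank at most $n$ splits as a graph of groups with at most $r$ edges, in which
\begin{enumerate}
\item every vertex group is parabolic or conjugate to a member of $\mathcal R$,
\item every edge group is finite or parabolic, and is conjugate to a member of $\mathcal R$,
\item every finite or parabolic subgroup of $H$ is elliptic.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} below is a more precise statement that applies to every $(G,\PP)$.

To count isomorphism classes one must know how the edge groups lie in the parabolic vertex groups. Let $U_1,\dots,U_k$ be finitely generated subgroups of a group $P$. A \emph{marked subgroup} is a subgroup $Q\le P$ together with maps $\iota_j\colon U_j\to Q$, each of which is conjugation by an element of $P$. An isomorphism of marked subgroups is a group isomorphism that respects each $\iota_j$ up to an inner automorphism. We say that $P$ has \emph{marked finiteness} if, for all $n$, all $k\ge0$ and all $U_1,\dots,U_k$, there are only finitely many isomorphism classes of $n$-generated marked subgroups. The case $k=0$ is ordinary finiteness of isomorphism classes.

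\begin{theorem}\label{thm:C}
Let $G$ be strongly locally relatively quasiconvex. Then $G$ has marked finiteness if and only if every $P\in\PP$ has marked finiteness.
\end{theorem}

The next result extends \cite[Theorem~0.2]{WW} to orbifolds and also describes the subgroups of finite index. For manifolds without rank two cusps such a description is due to Biringer~\cite{Bi}.

\begin{theorem}\label{thm:D}
Let $G$ be a finitely generated Kleinian group, possibly with torsion, and $n\in\N$.
\begin{enumerate}
\item If $G$ has infinite covolume, then it has finitely many isomorphism classes of $n$-generated subgroups.
\item If $G$ has finite covolume, then there are finitely many epimorphisms $\phi_i\colon G_i\to\Z$ with finitely generated kernel, defined on normal subgroups of finite index, with the following property. Apart from finitely many isomorphism classes, every $n$-generated subgroup is conjugate to a subgroup $H$ with $H\cap G_i=\phi_i^{-1}(k\Z)$ for some $i$ and some $k\ge1$.
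\end{enumerate}
\end{theorem}

One might hope that Theorem~\ref{thm:B} holds for $n$-generated subgroups of every locally relatively quasiconvex group, and that Theorem~\ref{thm:C} holds without markings. Both hopes fail.

\begin{theorem}\label{thm:E}
There are finitely generated torsion-free groups $G_1$ and $G_2$, hyperbolic relative to subgroups $P_1$ and $P_2$ respectively, such that the following hold.
\begin{enumerate}
\item $G_1$ is locally relatively quasiconvex, but the conclusion of Theorem~\ref{thm:B} fails for its $4$-generated subgroups.
\item $G_2$ is strongly locally relatively quasiconvex and $P_2$ has only three isomorphism classes of finitely generated subgroups, but $G_2$ has infinitely many isomorphism classes of $3$-generated subgroups.
\end{enumerate}
\end{theorem}

The proof of the structure theorem has three steps.
\begin{enumerate}
\item[(A)] A subgraph of the coned-off Cayley graph with boundedly many orbits of edges can be enlarged, by boundedly many orbits, to a uniformly undistorted one. This compactness argument replaces the chain condition used in \cite{WW}.
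\item[(B)] Subgroups are represented by carrier graphs whose vertices are labeled by such subgraphs. A carrier graph with long edges that admits no fold is a tree.
\item[(C)] Folds decrease a weighted volume, and the collapse of a short edge either removes a redundant vertex or decreases a weighted Euler characteristic. Hence a carrier graph as in (B) is reached with bounded constants.
\end{enumerate}
The scheme of carrier graphs, a combination theorem and folds is that of \cite{WW}. Carrier graphs of minimal length go back to White \cite{Wh}, and were used for torsion-free groups in \cite{BS,KL,LM}. Our folds are coarse versions of those in \cite{BF,Du}. Weighting edges by the inverse order of their stabilizers comes from Linnell's accessibility theorem \cite{Li}, whose relevance is pointed out in \cite[Section~5]{WW}.

Section~1 collects geometric preliminaries. Sections~2 and~3 contain steps (A) and (B). In Section~4 we carry out step (C) and deduce the finiteness theorems. The examples are constructed in Section~5.

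\section{Preliminaries}

\subsection{Relatively hyperbolic groups}

Fix a finite symmetric generating set $X\not\ni1$ of $G$, with word length $|\cdot|$ and word metric $d_X$. All constants may depend on $G$, $\PP$ and $X$. A subgroup is \emph{$r$-small} if it is generated by elements of length at most $r$. There are finitely many $r$-small subgroups.

Let $K$ be the coned-off Cayley graph, with metric $d$. It has \emph{group vertices} $g\in G$, \emph{cone vertices} $gP$ for $P\in\PP$, and edges $\{g,gx\}$ for $x\in X$ and $\{g,gP\}$. A \emph{circuit} is an embedded cycle. The graph $K$ is hyperbolic and \emph{fine}, which means that every edge lies on finitely many circuits of each length; see \cite{Bo,Hr,MW1}. Hence there is a function $\rho\colon\N\to\N$, with $\rho\ge1$, such that group vertices on a common circuit of length at most $R$ have $d_X$-distance at most $\rho(R)$. Fix an integer $\delta\ge1$ such that geodesic triangles in $K$ are $\delta$-slim, and put
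\[
\rho_0=\rho(20\delta),\qquad N=\#\{g\in G: |g|\le\rho_0\},\qquad D=N^2\rho_0 .
\]

We use the local-to-global principle \cite[Chapitre~3, Th\'eor\`eme~1.4]{CDP}: for every $C$ there are $\ell$ and $\lambda$ such that a path in $K$ whose subpaths of length at most $\ell$ are $(C,C)$-quasigeodesics has length at most $\lambda d(x,y)+\lambda$, where $x$ and $y$ are its endpoints.

\subsection{Relatively quasiconvex subgroups}

Subgraphs are assumed to be non-empty. A \emph{pair} $(B,Y)$ consists of a subgroup $B\le G$ and a connected $B$-invariant subgraph $Y\subseteq K$. Its \emph{size} is the number of $B$-orbits of edges of $Y$. We call $Y$ \emph{$M$-undistorted} if its path metric satisfies $d_Y\le Md$ on vertices. The pair is \emph{$M$-controlled} if it has size at most $M$ and $Y$ is $M$-undistorted. We need the following facts.
\begin{enumerate}
\item[(Q1)] $B$ has finite relative rank if and only if it belongs to a pair of finite size. In that case $B$ is generated by finitely many elements and the stabilizers of finitely many vertices of $Y$. This is the usual description of generators of a group acting on a connected graph.
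\item[(Q2)] $B$ is relatively quasiconvex if and only if it belongs to a pair that is $M$-controlled for some $M$ \cite[Theorem~1.7]{MW1}. Here $K$ may be replaced by any fine hyperbolic graph defining the relatively hyperbolic structure.
\item[(Q3)] In a pair $(B,Y')$ of size at most $M'$, every vertex is within $d_{Y'}$-distance $M'$ of any given orbit of vertices. So if $Y'$ contains a $B$-invariant $M$-undistorted subgraph, then $Y'$ is $(M+2M'+2MM')$-undistorted. In particular, if $B$ is relatively quasiconvex, then every pair $(B,Y)$ of finite size can be enlarged to a controlled pair $(B,Y')$.
\item[(Q4)] A finitely generated relatively quasiconvex subgroup meets each $P\in\PP$ in a finitely generated subgroup, by \cite[Theorem~9.1]{Hr} and \cite[Proposition~2.29]{Os}.
\end{enumerate}

A subgroup is \emph{exceptional} if it has finite relative rank and is not relatively quasiconvex. From now on $\cS$ is a set of finite subsets of $G$ such that every exceptional subgroup contains a member of $\cS$. If $G$ is strongly locally relatively quasiconvex, one can take $\cS=\emptyset$. A subgroup \emph{avoids} $\cS'\subseteq\cS$ if it contains no conjugate of a member of $\cS'$.

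\subsection{Trees}

\begin{lemma}\label{lem:treelike}
Let a simplicial graph be covered by connected subgraphs, called pieces, such that every edge lies in exactly one piece and every circuit lies in a piece. Let $x_0,\dots,x_k$ be vertices and $\Gamma_1,\dots,\Gamma_k$ pieces such that $x_{j-1}$ and $x_j$ are distinct vertices of $\Gamma_j$, and $\Gamma_j\ne\Gamma_{j+1}$, for all $j$. Then every embedded path from $x_0$ to $x_k$ is a concatenation of paths in $\Gamma_j$ from $x_{j-1}$ to $x_j$. In particular the distance from $x_0$ to $x_k$ is $\sum_j d_{\Gamma_j}(x_{j-1},x_j)$.
\end{lemma}

\begin{proof}
Consider the incidence graph of vertices and pieces. A circuit in it would give a closed path $p_1\cdots p_l$, where the $p_i$ are non-trivial embedded paths in distinct pieces. An edge of $p_1$ is crossed only once, so it lies on a circuit made of edges of this closed path. That circuit lies in one piece and hence in $p_1$, which is absurd. So the incidence graph is a forest. An embedded path from $x_0$ to $x_k$, cut into maximal subpaths lying in pieces, defines a reduced path in this forest, which must be $x_0,\Gamma_1,x_1,\dots,x_k$.
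\end{proof}

\begin{lemma}\label{lem:rank}
Let $\A$ be a graph of groups whose fundamental group is generated by $m$ elements represented by $\A$-paths of length at most $l$. Then every vertex group is generated by the adjacent edge groups and at most $m(l+1)$ further elements. In particular, if a finitely generated group acts on a tree with finitely generated edge stabilizers, then the vertex stabilizers are finitely generated.
\end{lemma}

\begin{proof}
Let $A_v'\le A_v$ be generated by the adjacent edge groups and by the vertex elements at $v$ of the given paths. These groups define a graph of groups $\A'$ with the same edge groups, and $\pi_1(\A')\to\pi_1(\A)$ is onto. So every $a\in A_v$, viewed as a path of length $0$, is equivalent to a reduced $\A'$-path. This path is also reduced in $\A$, so it has length $0$ and $a\in A_v'$. For the last claim pass to an invariant subtree with finite quotient that contains the given vertex.
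\end{proof}

\subsection{Geodesics issuing from a subgraph}

For $M\ge1$ choose an integer $\sigma\ge0$ such that every geodesic with endpoints in an $M$-undistorted subgraph lies in its $\sigma$-neighborhood. Put $\tau=\tau(M)=\sigma+6\delta$. A geodesic $\gamma$ \emph{issues from} $Y$ if $d(\gamma(u),Y)=u$ for all $u$. A shortest geodesic from $Y$ to another subgraph has this property.

\begin{lemma}\label{lem:issue}
Let $Y$ be $M$-undistorted, let $\gamma,\gamma'$ issue from $Y$ and let $u\ge\tau$ be an integer. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $d(\gamma(s),\gamma'(s))\le r$ for some $s\ge u+r+\tau$.
\item[(b)] $\gamma$ and $\gamma'$ are shortest geodesics from $Y$ to an $M$-undistorted subgraph $Y'$, and their length is $s\ge u+2\tau$.
\end{enumerate}
Then $d(\gamma(u),\gamma'(u))\le4\delta$. If both points are group vertices, then $d_X(\gamma(u),\gamma'(u))\le\rho_0$.
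\end{lemma}

\begin{proof}
Call $d(\cdot,Y)$ the height. A geodesic $[\gamma(0),\gamma'(0)]$ has height at most $\sigma\le u-6\delta$. In both cases a geodesic $[\gamma(s),\gamma'(s)]$ has height at least $u+6\delta$. Let $|t-u|\le3\delta$. Quadrilaterals are $2\delta$-slim, so $\gamma(t)$ is within $2\delta$ of a point $\gamma'(t')$. Comparing heights gives $|t-t'|\le2\delta$, and hence $d(\gamma(t),\gamma'(t))\le4\delta$.

Now join the restrictions of $\gamma$ and $\gamma'$ to $[u-3\delta,u+3\delta]$ by geodesics at both ends. This gives a closed path of length at most $20\delta$. Its only edges between the heights $u$ and $u+1$ are $\gamma[u,u+1]$ and $\gamma'[u,u+1]$. If they coincide there is nothing to prove. Otherwise the first one is crossed exactly once, so it lies on a circuit made of edges of the closed path. This circuit passes between the heights $u$ and $u+1$ an even number of times, so it contains the second edge too.
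\end{proof}

\section{Carrier graphs}

\subsection{Pairs of bounded size}

If $\PP$ contains an infinite group, there are infinitely many pairs of a given size, even up to translation. They can nevertheless be controlled uniformly.

\begin{proposition}\label{prop:uniform}
For every $M$ there are $M'$ and a finite set $\cS_M\subseteq\cS$ such that the following holds. If $(B,Y)$ has size at most $M$ and $B$ avoids $\cS_M$, then there is an $M'$-controlled pair $(B,Y')$ with $Y\subseteq Y'$.
\end{proposition}

\begin{proof}
Suppose not. Write the countable set $\cS$ as an increasing union of finite sets $\cS^i$. Choose pairs $(B_i,Y_i)$ of size at most $M$ such that $B_i$ avoids $\cS^i$ and $Y_i$ has no $i$-controlled enlargement. Fix a non-principal ultrafilter on $\N$; ``almost all'' refers to it. Let $G^*\supseteq G$ and $K^*\supseteq K$ be the ultrapowers, without rescaling, and let $B\le G^*$ and $Y\subseteq K^*$ be the ultraproducts of the $B_i$ and the $Y_i$. Then $Y$ has at most $M$ orbits of edges under $B$.

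Call the translates $gK$ with $g\in G^*$ \emph{galaxies}. The stabilizer of $gK$ in $G^*$ is $gGg^{-1}$. Every edge of $K^*$ lies in exactly one galaxy, namely the one containing its group vertices. A circuit through an edge of $K$ is represented by a sequence of circuits of fixed length through this edge. By fineness almost all of them coincide. So every circuit of $K^*$ lies in a galaxy, and Lemma~\ref{lem:treelike} applies to the galaxies.

\smallskip
\emph{Cells.} A \emph{cell} is a component of some $Y\cap gK$ that contains an edge. Every edge of $Y$ lies in exactly one cell, so there are finitely many $B$-orbits of cells. Choose representatives $Z_j\subseteq g_jK$, with $g_j=(g_{j,i})_i$, and let $A_j\le B\cap g_jGg_j^{-1}$ be the stabilizer of $Z_j$ in $B$. It has finitely many orbits of edges on $Z_j$, so $g_j^{-1}A_jg_j\le G$ has finite relative rank. Each finite subset of this group is conjugate into almost all $B_i$. Hence the group contains no member of $\cS$, and is relatively quasiconvex. By (Q3) there are $\lambda$ and connected $A_j$-invariant subgraphs $Z_j'\supseteq Z_j$ of $g_jK$ that are $\lambda$-undistorted in $g_jK$ and have finitely many orbits of edges.

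\smallskip
\emph{Enlarging the $Y_i$.} We attach the missing parts of the $Z_j'$ abstractly, so that no unwanted identifications occur. For each $j$ choose representatives $u$ for the $A_j$-orbits of vertices of $Z_j'$ outside $Z_j$, keeping those for different $j$ formally distinct. Write $u=g_ju^0$, and write the stabilizer of $u$ in $A_j$ as $A_u=g_jA_u^0g_j^{-1}$ with $A_u^0\le G$. Put
\[
B_{u,i}=B_i\cap g_{j,i}A_u^0g_{j,i}^{-1},\qquad V_i=VY_i\sqcup\bigsqcup_u B_i/B_{u,i}.
\]
Define an equivariant map $f_i\colon V_i\to VK$ by the inclusion on $VY_i$ and by $bB_{u,i}\mapsto bg_{j,i}u^0$. The ultraproduct of the $V_i$ is $V=VY\sqcup\bigsqcup_u B/B_u$, where $B_u$ is the ultraproduct of the $B_{u,i}$. It comes with a map $f\colon V\to VK^*$, and
\begin{equation}\label{eq:stab}
B_u\cap g_jGg_j^{-1}=A_u .
\end{equation}
Thus there is an $A_j$-equivariant map $\varphi_j\colon VZ_j'\to V$ that is the inclusion on $VZ_j$ and sends $u$ to the coset $B_u$. It satisfies $f\varphi_j=\mathrm{id}$.

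For each $j$ and each $A_j$-orbit of edges of $Z_j'$ outside $Z_j$, choose an edge $\{x,y\}$ in it and write $\varphi_j(x)=(x_i)$, $\varphi_j(y)=(y_i)$. Let $\hat Y_i$ be the graph on $V_i$ obtained from $Y_i$ by adding the $B_i$-orbits of these edges $\{x_i,y_i\}$. For almost all $i$ the graph $\hat Y_i$ is connected, as each $\varphi_j(u)$ is joined to $Z_j$ by a finite path, and $f_i$ maps edges to edges. The number of orbits of edges is bounded independently of $i$.

\smallskip
\emph{The limit is undistorted.} The ultraproduct $\hat Y$ of the $\hat Y_i$ is the union of the \emph{enlarged cells} $b\varphi_j(Z_j')$ with $b\in B$. There is one for each cell $bZ_j$, and $f$ maps it isomorphically to $bZ'_j\subseteq bg_jK$. We claim that distinct enlarged cells with a common vertex belong to distinct galaxies. If the vertex lies in $VY$, then it lies in both cells, and the claim follows from the definition of a cell. Otherwise we may assume that the vertex is the coset $B_u$. The enlarged cells containing it are the $b\varphi_j(Z_j')$ with $b\in B_u$, and the claim follows from \eqref{eq:stab}.

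Let $x,y$ be vertices in the same component of $\hat Y$. Choose a shortest sequence $x=x_0,\dots,x_k=y$ in which consecutive terms lie in a common enlarged cell. By the claim, Lemma~\ref{lem:treelike} applies to the points $f(x_l)$. Therefore
\[
d_{\hat Y}(x,y)\le\sum_l d_{\hat Y}(x_{l-1},x_l)\le\lambda\, d_{K^*}(f(x),f(y)).
\]
It follows that for each $R$ and almost all $i$, the inequality $d_{\hat Y_i}(x,y)\le\lambda d(f_i(x),f_i(y))$ holds for all vertices with $d_{\hat Y_i}(x,y)\le R$. Take $R$ large and apply the local-to-global principle to the images of geodesics of $\hat Y_i$. This shows that $(B_i,f_i(\hat Y_i))$ is $M'$-controlled for almost all $i$, with $M'$ independent of $i$. This contradicts the choice of $Y_i$.
\end{proof}

A controlled pair splits along its cone vertices into pieces of finitely many types.

\begin{lemma}\label{lem:pieces}
For every $M\ge1$ there is $r$ such that the following holds for every $M$-controlled pair $(B,Y)$. There is a $B$-invariant equivalence relation on the group vertices of $Y$, for which group vertices adjacent in $Y$ are equivalent, with these properties.
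\begin{enumerate}
\item Let $T_Y$ be the graph whose vertices are the classes and the cone vertices of $Y$, where a class $\Omega$ is joined to $z$ if some element of $\Omega$ is adjacent to $z$ in $Y$. Then $T_Y$ is a tree.
\item If $g\in\Omega$, then every element of $\Omega$ has the form $hgb$ with $h\in B_\Omega$ and $|b|\le r$.
\item If $g\in\Omega$, then $g^{-1}B_\Omega g$ and its intersections with the members of $\PP$ are $r$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $Y$ is hyperbolic with a constant depending only on $M$. So there is $R=R(M)$ such that circuits of length at most $R$ normally generate $\pi_1(Y)$; see \cite[Section~III.H.2]{BH}. Consider the equivalence relation generated by the following rule: $x\sim y$ if $x$ and $y$ are adjacent in $Y$, or if $d_X(x,y)\le\rho(R)$ and both are adjacent in $Y$ to the same cone vertex.

Let $Y_\Omega$ be the union of $\Omega$ and the edges of $Y$ that meet $\Omega$. It is connected, and the natural map $Y\to T_Y$ sends it onto the star of $\Omega$. Hence this map is surjective on fundamental groups. Every circuit of length at most $R$ lies in one $Y_\Omega$ and so has null-homotopic image. This proves~1.

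The group $B_\Omega$ has at most $M$ orbits of edges on $Y_\Omega$, and so at most $2M$ orbits on $\Omega$. Any two points of $\Omega$ are joined in $\Omega$ by steps of $d_X$-length at most $\rho(R)$. So $\Omega$ lies in the $2M\rho(R)$-neighborhood of $B_\Omega g$ with respect to $d_X$, and $g^{-1}B_\Omega g$ is $(4M+1)\rho(R)$-small. By~1, a path in $Y$ that leaves $Y_\Omega$ can only return through the same vertex. So $Y_\Omega$ is undistorted and $B_\Omega$ is relatively quasiconvex. Thus $g^{-1}B_\Omega g$ is one of finitely many finitely generated relatively quasiconvex subgroups, and (Q4) completes the proof.
\end{proof}

\subsection{Carrier graphs and their complexity}

Carrier graphs are graphs in the sense of Serre. An oriented edge $e$ has initial vertex $\alpha(e)$, terminal vertex $\omega(e)$ and inverse $\bar e$. When counting orbits of edges we identify $e$ and $\bar e$.

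\begin{definition}
Let $H\le G$ and $M\ge D$. An \emph{$M$-carrier} of $H$ is a connected graph $\cA$ on which $H$ acts without inversions, together with subgraphs $Y_v\subseteq K$ for $v\in V\cA$ and an invariant partition of $V\cA$ into \emph{light} and \emph{heavy} vertices, such that the following hold.
\begin{enumerate}
\item There are finitely many orbits of edges, and $|H_e|\le N$ for every edge $e$.
\item $Y_{hv}=hY_v$ for all $h\in H$, and every pair $(H_v,Y_v)$ is $M$-controlled.
\item If $v$ is light, then $|H_v|\le N$ and $Y_v$ has at most $D$ edges.
\item There is a heavy vertex.
\end{enumerate}
The \emph{heavy part} is the $H$-set of heavy vertices together with their subgraphs.
\end{definition}

The \emph{length} of an edge is $|e|=d(Y_{\alpha(e)},Y_{\omega(e)})$. Put $\mu(v)=1/|H_v|$ if $v$ is light and $\mu(v)=1/(4N)$ if $v$ is heavy. The \emph{complexity} and the \emph{volume} of $\cA$ are the following sums over orbits:
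\[
c(\cA)=\sum_{e}\frac1{|H_e|}-\sum_{v}\mu(v),\qquad \vol(\cA)=\sum_e\frac{|e|+D}{|H_e|}.
\]

For one edge $e$ in each orbit choose a shortest geodesic from $Y_{\alpha(e)}$ to $Y_{\omega(e)}$. Translating and reversing these, we obtain for every oriented edge $e$ a set $\Gamma_e$ of such geodesics. It is a single $H_e$-orbit, $\Gamma_{he}=h\Gamma_e$, and $\Gamma_{\bar e}$ consists of the reverses of the members of $\Gamma_e$. We fix such a choice for every carrier.

We also have to keep track of generators. A pair $(B,Y)$ is \emph{$m$-short} if $B$ is generated by at most $m$ elements that move some vertex of $Y$ a $d$-distance at most $m$. If the pair has size at most $M$, then by (Q3) and conjugation the same holds at any prescribed vertex of $Y$, with displacement at most $m+2M$. The pairs of light vertices are $D$-short.

\section{Combination Theorem}

A carrier whose edges have length at least $s$ is \emph{$s$-folded} if $d(\gamma(s),\gamma'(s))>4\delta$ whenever $\gamma\in\Gamma_e$ and $\gamma'\in\Gamma_{e'}$ for distinct oriented edges $e,e'$ with the same initial vertex.

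\begin{theorem}\label{thm:comb}
For $M\ge D$ and $s\ge\tau(M)$ there is $\ell=\ell(M,s)\ge s$ such that the following holds. Let $\cA$ be an $s$-folded $M$-carrier of $H$ whose edges have length at least $\ell$. Then $\cA$ is a tree, $H$ is relatively quasiconvex, and every subgroup of $H$ with bounded orbits in $K$ fixes a vertex of $\cA$.
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_k$ be a reduced path in $\cA$ with vertices $v_0,\dots,v_k$, and let $y\in Y_{v_0}$ and $y'\in Y_{v_k}$ be vertices. Join $y$ to $y'$ by a path
\[
\beta=\beta_0\gamma_1\beta_1\cdots\gamma_k\beta_k ,
\]
where $\gamma_j\in\Gamma_{e_j}$ and $\beta_j$ is a geodesic with endpoints in $Y_{v_j}$.

Consider a subpath $\gamma_j\beta_j\gamma_{j+1}$, with corners $z,p,q,z'$ in this order. The geodesics $\bar\gamma_j$ and $\gamma_{j+1}$ issue from $Y_{v_j}$. The point $\bar\gamma_j(s)$ is not within $2\delta$ of $\beta_j$, because $s>\sigma+2\delta$. It is not within $2\delta$ of $\gamma_{j+1}$ either, since comparing distances to $Y_{v_j}$ would then give $d(\bar\gamma_j(s),\gamma_{j+1}(s))\le4\delta$. So it is within $2\delta$ of $[z,z']$, and
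\[
d(z,z')\ge d(z,p)+d(p,z')-2(s+2\delta).
\]
Similarly $\gamma_{j+1}(s)$ is within $\delta$ of $[p,z']$, so
\[
d(p,z')\ge d(p,q)+d(q,z')-2(s+\delta).
\]
Hence the length of $\gamma_j\beta_j\gamma_{j+1}$ exceeds the distance between its endpoints by at most $4s+6\delta$. The argument for the second inequality gives the same for $\beta_0\gamma_1$ and $\gamma_k\beta_k$. The bound passes to subpaths, and so holds for every subpath of $\beta$ of length at most $\ell$. For large $\ell$ the local-to-global principle gives
\begin{equation}\label{eq:qi}
k\ell\le\len(\beta)\le\lambda d(y,y')+\lambda ,
\end{equation}
where $\lambda$ depends only on $s$. Choose $\ell>\lambda$. Then $y\ne y'$ whenever $k\ge1$, so no non-trivial reduced path is closed and $\cA$ is a tree. By \eqref{eq:qi}, a subgroup with bounded orbits in $K$ has bounded orbits in $\cA$, and so fixes a vertex.

Let $L$ be the union of all $Y_v$ and all geodesics in the sets $\Gamma_e$. Then $(H,L)$ is a pair of finite size, and $d_L(y,y')\le M\len(\beta)$. Every vertex of $L$ is at bounded $d_L$-distance from some $Y_v$. So $L$ is undistorted by \eqref{eq:qi}, and (Q2) applies.
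\end{proof}

\section{Folds and applications}

\subsection{Folds and collapses}

\begin{lemma}[Fold]\label{lem:fold}
For $M\ge D$ and $\kappa\ge0$ there is an integer $s=s(M,\kappa)\ge\tau$ such that the following holds. Let $\cA$ be an $M$-carrier of $H$ whose edges have length at least $2s+2\tau$ and which is not $s$-folded. Then $H$ has an $M$-carrier with the same heavy part, the same complexity and volume less than $\vol(\cA)-\kappa$.
\end{lemma}

\begin{proof}
Choose an integer $u_0\ge\tau$ with $u_0>N\kappa+D+8\delta$, and put $s=u_0+1+12N\delta+\tau$. Let $e\ne e'$ start at $v$, and let $\gamma\in\Gamma_e$ and $\gamma'\in\Gamma_{e'}$ satisfy $d(\gamma(s),\gamma'(s))\le4\delta$. Cone vertices are not adjacent, so $x=\gamma(u)$ is a group vertex for some $u\in\{u_0,u_0+1\}$.

If $e'\notin He$, put $S=H_e\cup H_{e'}$. Otherwise $\gamma'=t\gamma$ for some $t\in H_v\setminus H_e$ with $te=e'$, and we put $S=H_e\cup\{t^{\pm1}\}$. In both cases $\Phi=\langle S\rangle\le H_v$ contains $H_e$ and $H_{e'}$.

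By Lemma~\ref{lem:issue}(b), the elements of $H_e$ move $\gamma(s)$ by at most $4\delta$, and likewise for $H_{e'}$ and $\gamma'(s)$. So every element of $S$ moves $\gamma(s)$ by at most $12\delta$. Let $h$ be a product of at most $N$ elements of $S$. Then $h\gamma$ issues from $Y_v$, and Lemma~\ref{lem:issue}(a) gives $d_X(x,hx)\le\rho_0$. So there are at most $N$ such products. A group whose ball of radius $N$ has at most $N$ elements is equal to this ball. Thus $|\Phi|\le N$, and $d_X(x,hx)\le\rho_0$ for all $h\in\Phi$. Join $x$ to each $hx$ by a geodesic of the Cayley graph. The $\Phi$-translates of these paths form a connected graph $Y_w\ni x$ with at most $D$ edges.

Add to $\cA$ an orbit of light vertices $hw$, where $H_w=\Phi$ and $Y_{hw}=hY_w$. Add an orbit of edges from $hv$ to $hw$, with stabilizers $h\Phi h^{-1}$. Let the edges $he$ and $he'$ start at $hw$ instead of $hv$. This is well defined, and gives an $M$-carrier with the same heavy part. The new vertex and the new edge cancel in the complexity.

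By Lemma~\ref{lem:issue}(a) we have $d(x,\gamma'(u))\le4\delta$. As $Y_w$ is $\Phi$-invariant, every geodesic in $\Gamma_e\cup\Gamma_{e'}$ is within $4\delta$ of $Y_w$ at time $u$. So the length of an edge drops by at least $u-4\delta$ for each of its ends that is moved. This includes the case $e'\in H\bar e$, in which both ends of $e$ are moved. In the volume, the moved ends have total weight $1/|H_e|+1/|H_{e'}|$ if $e'\notin He$, and $1/|H_e|$ otherwise. In the second case $H_e\ne\Phi$, so in both cases the weight is at least $2/|\Phi|$. The new edge has length at most $u$. Hence the volume drops by at least
\[
\frac{2(u-4\delta)-(u+D)}{|\Phi|}\ge\frac{u_0-8\delta-D}{N}>\kappa. \qedhere
\]
\end{proof}

Call an edge $e$ from $v$ to $w$ \emph{absorbable} if $w$ is light, $H_e=H_w$ and $v\notin Hw$. The components of $He$ are then stars centered at the translates of $v$. To \emph{absorb} $e$ means to collapse each star to its center, which keeps its type, stabilizer and subgraph. The result $\cA'$ is an $M$-carrier with the same heavy part, the same complexity and one orbit of edges less. Each of the other edges at $w$ gets longer by at most $|e|+D$ at this end. The sum of $1/|H_{e'}|$ over the $H_w$-orbits of edges $e'$ starting at $w$ is $\deg(w)/|H_w|$. Hence
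\begin{equation}\label{eq:absorb}
\vol(\cA')\le\vol(\cA)+(|e|+D)\,\frac{\deg(w)-2}{|H_w|}.
\end{equation}

Volumes lie in $\frac1{N!}\N$. So among the $M$-carriers of $H$ with given heavy part and given complexity there are some of least volume. Those among them with the fewest orbits of edges are called \emph{minimal}.

\begin{lemma}\label{lem:edges}
If a minimal carrier $\cA$ has $E\ge1$ orbits of edges, then $E\le6Nc(\cA)$.
\end{lemma}

\begin{proof}
Suppose that $w$ is light of degree at most $2$ and that $H_w$ fixes the edges at $w$. By \eqref{eq:absorb} none of the edges ending at $w$ is absorbable, so all neighbors of $w$ lie in $Hw$. Then all vertices lie in $Hw$, although there is a heavy vertex. So light vertices have degree at least $2$, and the stabilizer of a light vertex of degree $2$ exchanges its two edges. No edge joins two such vertices, as its translates would then cover $\cA$. Thus every edge has an endpoint that is heavy or has degree at least $3$.

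Let $k_v$ be the number of $H_v$-orbits of edges starting at $v$. Write $c(\cA)$ as the sum, over the orbits of vertices, of the terms
\[
c_v=\sum_{e}\frac1{2|H_e|}-\mu(v),
\]
where $e$ runs through these $k_v$ orbits. If $v$ is heavy, then $c_v\ge k_v/(2N)-1/(4N)\ge k_v/(4N)$. If $v$ is light, then $c_v=(\deg(v)-2)/(2|H_v|)$. This vanishes in degree $2$ and is at least $k_v/(6N)$ in higher degree. The claim follows.
\end{proof}

We say that $(B,Y)$ is \emph{contained} in $(B',Y')$ if $B\le B'$ and $Y\subseteq Y'$.

\begin{lemma}[Collapse]\label{lem:collapse}
For $M\ge D$ and $\ell\in\N$ there is $M_1\ge M$ such that the following holds. Let $\cA$ be an $M$-carrier of a group $H$ that avoids $\cS_{2M+\ell}$. Let $e$ be an edge with $|e|\le\ell$ such that neither $e$ nor $\bar e$ is absorbable. Then $H$ has an $M_1$-carrier $\cA'$ with $c(\cA')\le c(\cA)-1/(4N)$, and every heavy pair of $\cA$ is contained in a heavy pair of $\cA'$. If the heavy pairs of $\cA$ are $M$-short, then those of $\cA'$ are $M_1$-short.
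\end{lemma}

\begin{proof}
Let $e$ run from $v$ to $w$ and let $\gamma\in\Gamma_e$. Collapse each component of $He$ to a heavy vertex, and let $B$ be the stabilizer of the component containing $e$. Then $B\cdot(Y_v\cup\gamma\cup Y_w)$ is connected and has size at most $2M+\ell$. Enlarge it by Proposition~\ref{prop:uniform} and assign the result to the new vertex, equivariantly.

If $w\in Hv$, the complexity changes by $\mu(v)-1/|H_e|-1/(4N)$, and $\mu(v)\le1/|H_e|$. Otherwise it changes by $\mu(v)+\mu(w)-1/|H_e|-1/(4N)$. In that case $\mu(v),\mu(w)\le1/(2|H_e|)$, because $H_e$ is a proper subgroup of the stabilizer of each light endpoint.

The group $B$ is generated by $H_v$ and $H_w$ together with, if $w\in Hv$, any element $t$ with $tv=w$. By (Q3) we can choose $t$ so that it moves the initial point of $\gamma$ to within $M$ of the terminal point. Take short generating sets of $H_v$ and $H_w$ at the two endpoints of $\gamma$. Then $B$ is generated by at most $2M+1$ elements that move $\gamma(0)$ by at most $3M+2\ell$.
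\end{proof}

\begin{proposition}\label{prop:main}
For $M\ge D$ and $c\in\mathbb R$ there are $M'$ and a finite set $\cS'\subseteq\cS$ such that the following holds. If $H$ avoids $\cS'$ and has an $M$-carrier $\cA$ with $c(\cA)\le c$, then $H$ has an $M'$-carrier $\cA'$ with these properties.
\begin{enumerate}
\item $\cA'$ has at most $M'$ orbits of edges and satisfies the conclusion of Theorem~\ref{thm:comb}.
\item For each oriented edge $e$ of $\cA'$ there is a group vertex $x_e$ with $d(x_e,Y_{\alpha(e)})\le M'$ and $d_X(x_e,hx_e)\le\rho_0$ for all $h\in H_e$.
\item Every heavy pair of $\cA$ is contained in a heavy pair of $\cA'$.
\item If the heavy pairs of $\cA$ are $M$-short, then all pairs of $\cA'$ are $M'$-short.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA_0$ be a minimal $M$-carrier with the heavy part and complexity of $\cA$. If $c\le0$, then $\cA_0$ has no edges by Lemma~\ref{lem:edges}, and we take $\cA'=\cA_0$. We proceed by induction on $\lceil4Nc\rceil$. Put $E=6Nc$ and $\kappa_0=0$, and define
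\[
s_j=s(M,\kappa_j),\qquad \ell_j=\max\{2s_j+2\tau,\ \ell(M,s_j)\},\qquad \kappa_{j+1}=\kappa_j+2E(\ell_j+D).
\]
Suppose that $\cA_j$ has been obtained from $\cA_0$ by $j$ absorptions and that $\vol(\cA_j)\le\vol(\cA_0)+\kappa_j$. There are three cases.

If all edges of $\cA_j$ have length at least $\ell_j$, then $\cA_j$ is $s_j$-folded, by Lemma~\ref{lem:fold} and the minimality of $\cA_0$. Theorem~\ref{thm:comb} applies, and we take $\cA'=\cA_j$. Property~2 follows from Lemma~\ref{lem:issue}(b), applied to a group vertex $\gamma(u)$ with $\gamma\in\Gamma_e$ and $u\in\{\tau,\tau+1\}$.

If some edge of length less than $\ell_j$ is absorbable, absorb it to obtain $\cA_{j+1}$. Since $\deg(w)/|H_w|\le2E$ in \eqref{eq:absorb}, we have $\vol(\cA_{j+1})\le\vol(\cA_0)+\kappa_{j+1}$.

In the remaining case apply Lemma~\ref{lem:collapse} to an edge of length less than $\ell_j$, and then apply the induction hypothesis with $M_1$ and $c-1/(4N)$.

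The second case occurs at most $E$ times. So only finitely many constants and finite subsets of $\cS$ are involved, and they depend only on $M$ and $c$.
\end{proof}

\subsection{Bounded splittings}

\begin{definition}\label{def:bounded}
An \emph{$r$-bounded splitting} of $H\le G$ is an isomorphism $\nu\colon\pi_1(\A)\to H$, where $\A$ is a graph of groups with at most $r$ edges whose vertex and edge groups are subgroups of $G$. The vertices are divided into \emph{essential} and \emph{peripheral} ones, and the following must hold.
\begin{enumerate}
\item On each vertex group, $\nu$ is conjugation by an element of $G$. Every finite or parabolic subgroup of $H$ is elliptic.
\item All edge groups and all essential vertex groups are $r$-small.
\item If $v$ is peripheral, then $A_v\le P_v$ for some $P_v\in\PP$. Every edge $e$ starting at $v$ ends at an essential vertex and has $A_e\le P_v$. The map $A_e\to A_v$ is conjugation by an element of $P_v$, and the map $A_e\to A_{\omega(e)}$ is conjugation by an element of length at most $r$.
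\item An edge between essential vertices has a finite group, whose images in both vertex groups are $r$-small.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(G,\PP)$ be any finitely generated relatively hyperbolic group, and let $\cS$ be a set of finite subsets of $G$ such that every exceptional subgroup contains one of them. Let $n\in\N$ and let $U_1,\dots,U_k$ be finitely generated subgroups, $k\ge0$. Then there are $r$ and a finite set $\cS_0\subseteq\cS$ such that the following holds.

Let $(H,\iota_1,\dots,\iota_k)$ be a marked subgroup of relative rank at most $n$ that avoids $\cS_0$. Then $H$ is relatively quasiconvex and has an $r$-bounded splitting $\nu$ such that:
\begin{enumerate}
\item[(a)] up to an inner automorphism, each $\nu^{-1}\iota_j$ maps $U_j$ to an essential vertex group, by conjugation with an element of length at most $r$;
\item[(b)] if $H$ is $n$-generated, then all vertex groups are $r$-generated.
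\end{enumerate}
\end{theorem}

\begin{proof}
Here ``bounded'' means bounded in terms of $n$, $\cS$ and the $U_j$. Let $\iota_j$ be conjugation by $g_j$. Fix a connected $U_j$-invariant subgraph $Z_j\ni1$ of the Cayley graph with finitely many orbits of edges.

\smallskip
\emph{The initial carrier.} Choose at most $n$ cyclic or parabolic subgroups that generate $H$, all of them cyclic if $H$ is $n$-generated. We build a carrier in which all vertices are heavy and all edge stabilizers are trivial. Start with a free orbit $Hv_0$, with $Y_{v_0}=\{1\}$. For each cyclic generating subgroup $\langle t\rangle$, join $v_0$ to $tv_0$. For each other generating subgroup $Q$, add an orbit $H/Q$ of vertices, assign to the vertex $Q$ a cone vertex fixed by $Q$, and join it to $v_0$. For each $j$ add in the same way an orbit $H/\iota_j(U_j)$, using an enlargement of $g_jZ_j$ given by Proposition~\ref{prop:uniform}. Extend all this equivariantly. We obtain an $M$-carrier of complexity at most $n+k$, with $M$ bounded. If $H$ is $n$-generated, its pairs are $M$-short for bounded $M$.

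Let $\cA'$ be given by Proposition~\ref{prop:main}. We let $\cS_0$ be the union of the finite subsets of $\cS$ used so far. Then $H$ is relatively quasiconvex.

\smallskip
\emph{Refining the tree.} For one oriented edge $e$ in each orbit, add to $Y_{\alpha(e)}$ a shortest path to $x_e$ and geodesics of the Cayley graph from $x_e$ to the points of $H_ex_e$. Extend this equivariantly. By (Q3) the pairs remain controlled with a bounded constant. Replace each vertex $v$ of $\cA'$ by the tree $T_{Y_v}$ of Lemma~\ref{lem:pieces}. Attach the initial end of $e$ to the class of $x_e$, which is fixed by $H_e$. This gives an $H$-tree $T$ with boundedly many orbits of edges. We call the classes essential and the cone vertices peripheral.

A finite or parabolic subgroup of $H$ has bounded orbits in $K$, so it fixes a vertex $v$ of $\cA'$. As $Y_v$ is undistorted, it has bounded orbits in $Y_v$ and hence in $T_{Y_v}$. So it fixes a vertex of $T$.

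\smallskip
\emph{The graph of groups.} We describe the quotient graph of groups of $T$; stabilizers now refer to $T$. For a class $\Omega$ representing an orbit choose $g\in\Omega$, and take $g^{-1}H_\Omega g$ as vertex group. For a cone vertex $z=gP$ representing an orbit take $g^{-1}H_zg\le P$. For an edge from a cone vertex $z$ to a class $\Omega$ choose $x\in\Omega$ adjacent to $z$, so that $z=xP$. The stabilizer of this edge, conjugated by $x^{-1}$, is $x^{-1}H_\Omega x\cap P$, and we take this as edge group. These edge groups and the essential vertex groups are small by Lemma~\ref{lem:pieces}(3).

The boundary map at the peripheral end is conjugation by an element of $P$. At the essential end, translate so that $\Omega$ is the chosen representative, and write $x=hgb$ as in Lemma~\ref{lem:pieces}(2). Up to an inner automorphism of the vertex group, which we are free to choose, the boundary map is conjugation by $b$.

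The same computation applies to an edge $e$ of $\cA'$ with $x=x_e$, where $x_e^{-1}H_ex_e$ consists of elements of length at most $\rho_0$. This gives property~4 of Definition~\ref{def:bounded}. It also applies to the markings with $x=g_j$, since $g_jZ_j$ lies in a single class, which is therefore fixed by $\iota_j(U_j)$. This gives~(a).

Finally let $H$ be $n$-generated. By Proposition~\ref{prop:main}(4), each vertex stabilizer $H_v$ of $\cA'$ is generated by boundedly many elements that move a vertex of $Y_v$, and hence of $T_{Y_v}$, a bounded distance. The tree $T_{Y_v}$ has boundedly many orbits of edges, and their stabilizers have bounded rank. So (b) follows from Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Finiteness theorems}

Theorem~\ref{thm:B} is the case $\cS=\emptyset$ and $k=0$ of Theorem~\ref{thm:main}, with $\mathcal R$ the set of $r$-small subgroups.

If the members of $\PP$ are noetherian, then exceptional subgroups are finitely generated, and we can take for $\cS$ the set of their finite generating sets. Thus, for each $n$, there are finitely many exceptional subgroups such that every $n$-generated subgroup contains a conjugate of one of them or has an $r$-bounded splitting. The second alternative holds for all $n$-generated locally relatively quasiconvex subgroups.

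For $H\le G$ let $\overline H$ be the quotient of $H$ by the subgroup generated by its torsion elements and its parabolic elements.

\begin{corollary}\label{cor:quot}
Let $G$ be strongly locally relatively quasiconvex, and let $H$ range over the subgroups of relative rank at most $n$.
\begin{enumerate}
\item The non-parabolic $H$ that do not split over a finite or parabolic subgroup fall into finitely many conjugacy classes.
\item The groups $\overline H$ fall into finitely many isomorphism classes.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the splitting of Theorem~\ref{thm:B}. In the first case $H$ is a vertex group, so it is conjugate to a member of $\mathcal R$. In general all edge groups die in $\overline H$, and all torsion and parabolic elements are elliptic. So $\overline H$ is the free product of a free group of rank at most $r$ and at most $r+1$ groups $\overline R$ with $R\in\mathcal R$.
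\end{proof}

\begin{proposition}\label{prop:iso}
Suppose that every $P\in\PP$ has marked finiteness. Then the $n$-generated marked subgroups that avoid the set $\cS_0$ of Theorem~\ref{thm:main} fall into finitely many isomorphism classes.
\end{proposition}

\begin{proof}
Consider the splittings given by Theorem~\ref{thm:main}. There are finitely many choices for the underlying graph, the types of the vertices, the groups $P_v$, the edge groups, the essential vertex groups, the boundary maps into essential vertex groups and the maps in~(a). Fix all of these. At a peripheral vertex $v$, the group $A_v$ with its boundary maps is an $r$-generated marked subgroup of $P_v$, marked by the fixed finitely generated groups $A_e$. So it lies in one of finitely many isomorphism classes.

Suppose that these classes agree for two splittings. Composing a boundary map with an inner automorphism does not change the fundamental group. So there is an isomorphism of fundamental groups that is the identity on each essential vertex group up to conjugation. By~(a) it respects the markings.
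\end{proof}

Theorem~\ref{thm:C} follows by taking $\cS=\emptyset$, since marked finiteness clearly passes to subgroups.

\begin{lemma}\label{lem:abelian}
Finitely generated virtually Abelian groups have marked finiteness.
\end{lemma}

\begin{proof}
Let $A\cong\Z^m$ be normal of finite index in $P$, and let $(Q,\iota_1,\dots,\iota_k)$ be a marked subgroup. Put $\Lambda=Q\cap A$ and $\Phi=QA/A$. There are finitely many possibilities for $\Phi$, for the restrictions of the $\iota_j$ to $U_j\cap A$, and for the induced maps $U_j\to\Phi$. Fix these. They determine the $\Phi$-submodule $\Lambda_0\le\Lambda$ generated by the groups $\iota_j(U_j\cap A)$. The preimage $\Lambda_1$ in $\Lambda$ of the torsion subgroup of $\Lambda/\Lambda_0$ is one of finitely many subgroups of $A$, and we fix it too.

By the Jordan--Zassenhaus theorem there are finitely many possibilities for the $\Z\Phi$-lattice $\Lambda/\Lambda_1$. The groups $\mathrm{Ext}^1_{\Z\Phi}(\Lambda/\Lambda_1,\Lambda_1)\cong H^1(\Phi,\mathrm{Hom}(\Lambda/\Lambda_1,\Lambda_1))$ and $H^2(\Phi,\Lambda)$ are finite. So there are finitely many possibilities for $Q$, up to isomorphisms that induce the identity on $\Lambda_1$ and on $\Phi$. Once $Q$ is fixed, two candidates for $\iota_j$ differ by a cocycle $U_j\to\Lambda$ that vanishes on $U_j\cap A$. As $H^1(U_j/(U_j\cap A),\Lambda)$ is finite, there are finitely many candidates up to conjugation by $\Lambda$.
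\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The members of $\PP$ are finitely generated by (Q4), and hence noetherian. Let $\cS$ consist of the finite generating sets of exceptional subgroups, and let the $W_i$ be generated by the members of $\cS_0$. Apply Lemma~\ref{lem:abelian} and Proposition~\ref{prop:iso}.
\end{proof}

One cannot replace ``virtually Abelian'' by ``nilpotent'', since the subgroups $\langle x^k,y,[x,y]\rangle$, $k\ge1$, of the Heisenberg group are pairwise non-isomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The elementary case is covered by Lemma~\ref{lem:abelian}. We use the standard consequences of hyperbolization, tameness \cite{Ag,CG} and the covering theorem \cite{Ca} that are recalled in \cite[Section~4.3]{WW}.

(1) A torsion-free subgroup $G_0$ of finite index is hyperbolic relative to Abelian groups of rank at most two, and is locally relatively quasiconvex. Its finitely generated subgroups are therefore undistorted \cite[Theorem~1.4]{Hr}, and so are those of $G$. By \cite[Theorem~1.2]{Dr}, $G$ is hyperbolic relative to subgroups that embed quasi-isometrically in $\Z^2$. These have at most quadratic growth, and so are virtually Abelian. Undistorted subgroups are relatively quasiconvex \cite[Theorem~1.5]{Hr}, so Theorem~\ref{thm:A} applies.

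(2) Here $G$ is hyperbolic relative to its cusp groups. The subgroups $W_i$ of Theorem~\ref{thm:A} are geometrically infinite, and hence virtual fibers. So there are normal subgroups $G_i$ of finite index and epimorphisms $\phi_i\colon G_i\to\Z$ whose kernels $W_i'$ are finitely generated and lie in $W_i$. If $H\ge W_i$, then $H\cap G_i=\phi_i^{-1}(k\Z)$ for some $k\ge0$. If $k=0$, then $H/W_i'$ is a finite subgroup of the virtually cyclic group $N_G(W_i')/W_i'$. This leaves finitely many conjugacy classes of $H$.
\end{proof}

\section{Non-noetherian peripheral subgroups}

We conclude with the proof of Theorem~\ref{thm:E}. Both examples are amalgams of the following kind.

\begin{lemma}\label{lem:amalgam}
Let $F$ be a finitely generated free group, $C\le F$ a finitely generated malnormal subgroup and $P\ge C$ a finitely generated group. Then $G=F*_CP$ is hyperbolic relative to $P$. A subgroup $H$ of finite relative rank is relatively quasiconvex if it meets every conjugate of $C$ in a finitely generated subgroup.
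\end{lemma}

\begin{proof}
The group $F$ is hyperbolic relative to $C$ \cite[Theorem~7.11]{Bo}. Let $K_F$ be its coned-off Cayley graph. The $G$-translates of $K_F$ form a graph $K'$ with vertex set $G\sqcup G/P$. The incidence graph of these translates and the cone vertices is the Bass--Serre tree. So every circuit lies in one translate, $K'$ is fine and hyperbolic, and $G$ is hyperbolic relative to $P$.

The group $H$ preserves a connected subgraph $L\subseteq K'$ with finitely many orbits of edges. Let $\Gamma$ be a translate of $K_F$ that contains an edge of $L$. By Lemma~\ref{lem:treelike} the graph $L\cap\Gamma$ is connected, and it has finitely many $H_\Gamma$-orbits of edges. By (Q1) and the hypothesis, $H_\Gamma$ is finitely generated. So it is undistorted, and hence relatively quasiconvex, in a conjugate of $F$. Use (Q3) to enlarge the graphs $L\cap\Gamma$ equivariantly to undistorted subgraphs of the $\Gamma$. They lie in finitely many orbits, so their union is undistorted by Lemma~\ref{lem:treelike}. Now (Q2) applies.
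\end{proof}

The peripheral groups come from the embedding theorem of Ol'shanskii \cite{Ol}, applied to the family $\{B,\Z\}$. Embeddings of this type were used in \cite{WZ} to produce Howson groups without uniform rank bounds.

\begin{theorem}[Ol'shanskii]\label{thm:ol}
Every non-trivial countable torsion-free group $B$ is a proper subgroup of a torsion-free $2$-generated simple group $B^+$ such that every proper subgroup of $B^+$ is cyclic or conjugate into $B$, and $B^+=\langle x,y\rangle$ whenever $1\ne x\in B$ and $y\notin B$.
\end{theorem}

The subgroup $B$ is malnormal. Indeed, if $1\ne x\in B\cap yBy^{-1}$, then the last property forces $yBy^{-1}\le B$, and by symmetry $y$ normalizes $B$. If $y\notin B$, then $B$ is normal in $\langle x,y\rangle=B^+$, which is impossible. Consequently:
\begin{itemize}
\item[$(*)$] A non-cyclic proper subgroup of $B^+$ fixes one point of $B^+/B$ and acts freely on the other points.
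\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:E}(2)]
Let $P_2=\Q^+$. Its finitely generated subgroups are trivial, infinite cyclic or equal to $P_2$. Let $G_2$ be the amalgam of $F(a,b)$ and $P_2$ in which $[a,b]$ is identified with $1\in\Q$. It is strongly locally relatively quasiconvex by Lemma~\ref{lem:amalgam}. The subgroup generated by $a$, $b$ and $1/k\in\Q$ is $\langle a,b,q\mid[a,b]=q^k\rangle$, and its Abelianization is $\Z^2\oplus\Z/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}(1)]
In $F=F(a,t)$ put
\[
a_k=t^kat^{-k},\qquad b_k=a_ka_{k+1}a_{k+2}^{-1},\qquad C=\langle t,b_0\rangle=\langle t,\ atata^{-1}\rangle .
\]
The Stallings graph of $C$ has vertices $0,1,2,3$, $a$-edges $0\to1$ and $2\to3$, and $t$-edges $0\to0$, $1\to2$ and $3\to1$. Away from the diagonal, its fiber product with itself consists of two isolated vertices, the path
\[
(0,3)\to(0,1)\to(0,2)\to(1,3)\to(2,1)
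\]
and the mirror image of this path. This is a forest, so $C$ is malnormal.

For $m\ge2$ let $F_m\le F$ consist of the elements whose exponent sum in $t$ is divisible by $m$, and let $C_m=C\cap F_m$. Then
\[
F_m=\langle t^m,a_0,\dots,a_{m-1}\rangle,\qquad C_m=\langle t^m,b_0,\dots,b_{m-1}\rangle .
\]
Put $Q_m=C_m^+$. Let $\Pi$ be obtained from $C$ by amalgamating, for every $m\ge2$, the group $Q_m$ along $C_m$. Let $T_\Pi$ be the Bass--Serre tree of this star of groups. Put $P_1=\Pi^+$ and $G_1=F*_CP_1$. This group is finitely generated, torsion-free and hyperbolic relative to $P_1$.

\smallskip
\emph{$G_1$ is locally relatively quasiconvex.} Let $H$ be finitely generated. By Lemma~\ref{lem:amalgam} and Howson's theorem, it suffices to show that all groups $H\cap gFg^{-1}$ are finitely generated. By Lemma~\ref{lem:rank} it is enough to realize them as vertex stabilizers of an $H$-tree with finitely generated edge stabilizers. We start with the Bass--Serre tree $T$ of $F*_CP_1$ and modify it $H$-equivariantly.

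Let $w=gP_1$ be a vertex. If $H_w$ is cyclic or equal to $gP_1g^{-1}$, then the adjacent edge stabilizers are cyclic or conjugate to $C$, and we leave $w$ alone. Otherwise we can choose $g$ such that $H_w\le g\Pi g^{-1}$. By $(*)$, the group $H_w$ acts freely on the edges $gpC$ with $p\in P_1\setminus\Pi$. Replace $w$ by the tree $gT_\Pi$, and attach these edges to it in any equivariant way. For $p\in\Pi$, attach the edge $gpC$ to the vertex $gpC$ of $gT_\Pi$ and collapse it. This vertex has the same stabilizer as the collapsed edge, so the stabilizer of $gpF$ does not change.

It remains to consider the edges of $gT_\Pi$ at a vertex $z=gpQ_m$. If $H_z$ is cyclic or a full conjugate of $Q_m$, their stabilizers are cyclic or conjugate to $C_m$. Otherwise, by $(*)$, the group $H_z$ fixes one of them and acts freely on the others. Collapse the fixed edge; again the stabilizer of its other endpoint does not change. Now all edge stabilizers are finitely generated, as required.

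\smallskip
\emph{The subgroups.} The group $H_m=\langle a_0,a_1,Q_m\rangle$ is $4$-generated. It contains $t^m$ and all $b_k$. Since $a_{k+2}=b_k^{-1}a_ka_{k+1}$, it contains $F_m$. As $F_m\cap C=C_m=Q_m\cap C$, the normal form theorem gives $H_m=F_m*_{C_m}Q_m$, and its Bass--Serre tree $T_m$ embeds in $T$.

We have $F_mC=F$, so $T_m$ contains all edges of $T$ at each of its vertices of type $F$. A parabolic element of $H_m$ fixes a vertex of $T$ of type $P_1$. It also fixes the nearest vertex of $T_m$, which is therefore again of type $P_1$. So the element is conjugate in $H_m$ into $Q_m$. It follows that
\[
\overline{H_m}=F_m/\langle\!\langle C_m\rangle\!\rangle=\langle a_k\ (k\in\Z/m)\mid a_ka_{k+1}=a_{k+2}\rangle ,
\]
the Fibonacci group. Its Abelianization $\Z[x]/(x^m-1,\,x^2-x-1)$ has order $|(\theta_1^m-1)(\theta_2^m-1)|$, where $\theta_1,\theta_2$ are the roots of $x^2-x-1$. This tends to infinity with $m$. So the groups $\overline{H_m}$ fall into infinitely many isomorphism classes. By the proof of Corollary~\ref{cor:quot}, the conclusion of Theorem~\ref{thm:B} fails.
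\end{proof}

In the finiteness theorem of \cite[Section~4.3]{WW}, the equivalence class of the carrier graph of groups determines $\overline H$. So $G_1$ also shows that the noetherian hypothesis cannot simply be deleted from that theorem.

One question is not settled here. We do not know whether Theorem~\ref{thm:C} remains true when $G$ is only locally relatively quasiconvex and the peripheral subgroups are not noetherian. The group $G_1$ does not decide this, as we do not claim that $P_1$ has marked finiteness.

\begin{thebibliography}{MW2}
\small
\bibitem[Ag]{Ag} I.~Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.
\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, Bounding the complexity of simplicial group actions on trees, Invent. Math. 103 (1991).
\bibitem[Bi]{Bi} I.~Biringer, Subgroups of bounded rank in hyperbolic 3-manifold groups, arXiv:2401.01328.
\bibitem[BS]{BS} I.~Biringer and J.~Souto, Thick hyperbolic 3-manifolds with bounded rank, Mem. Amer. Math. Soc. 316 (2025).
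\bibitem[Bo]{Bo} B.~H.~Bowditch, Relatively hyperbolic groups, Internat. J. Algebra Comput. 22 (2012).
\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, Metric spaces of non-positive curvature, Springer, 1999.
\bibitem[CG]{CG} D.~Calegari and D.~Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, J. Amer. Math. Soc. 19 (2006).
\bibitem[Ca]{Ca} R.~Canary, A covering theorem for hyperbolic 3-manifolds and its applications, Topology 35 (1996).
\bibitem[CDP]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, G\'eom\'etrie et th\'eorie des groupes, Lecture Notes in Math. 1441, Springer, 1990.
\bibitem[Da]{Da} F.~Dahmani, Accidental parabolics and relatively hyperbolic groups, Israel J. Math. 153 (2006).
\bibitem[De]{De} T.~Delzant, L'image d'un groupe dans un groupe hyperbolique, Comment. Math. Helv. 70 (1995).
\bibitem[Dr]{Dr} C.~Dru\c tu, Relatively hyperbolic groups: geometry and quasi-isometric invariance, Comment. Math. Helv. 84 (2009).
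\bibitem[Du]{Du} M.~J.~Dunwoody, Folding sequences, Geom. Topol. Monogr. 1 (1998).
\bibitem[Gr]{Gr} M.~Gromov, Hyperbolic groups, in: Essays in group theory, Springer, 1987.
\bibitem[Hr]{Hr} G.~C.~Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, Algebr. Geom. Topol. 10 (2010).
\bibitem[KW1]{KW1} I.~Kapovich and R.~Weidmann, Freely indecomposable groups acting on hyperbolic spaces, Internat. J. Algebra Comput. 14 (2004).
\bibitem[KW2]{KW2} I.~Kapovich and R.~Weidmann, Kleinian groups and the rank problem, Geom. Topol. 9 (2005).
\bibitem[KL]{KL} J.~Kohav and N.~Lazarovich, Ascending chains of free quasiconvex subgroups, arXiv:2405.13534.
\bibitem[LM]{LM} N.~Lazarovich and Z.~Munro, On intersections of locally quasiconvex subgroups, arXiv:2608.15747.
\bibitem[Li]{Li} P.~A.~Linnell, On accessibility of groups, J. Pure Appl. Algebra 30 (1983).
\bibitem[MW1]{MW1} E.~Mart\'inez-Pedroza and D.~T.~Wise, Relative quasiconvexity using fine hyperbolic graphs, Algebr. Geom. Topol. 11 (2011).
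\bibitem[MW2]{MW2} E.~Mart\'inez-Pedroza and D.~T.~Wise, Local quasiconvexity of groups acting on small cancellation complexes, J. Pure Appl. Algebra 215 (2011).
\bibitem[Ol]{Ol} A.~Yu.~Ol'shanskii, Efficient embeddings of countable groups, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1989), no.~2.
\bibitem[Os]{Os} D.~Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006).
\bibitem[WZ]{WZ} K.~Wang and Q.~Zhang, Finitely generated Howson groups which are not strongly Howson, arXiv:2605.30840.
\bibitem[WW]{WW} R.~Weidmann and T.~Weller, Foldings in relatively hyperbolic groups, arXiv:2403.17686.
\bibitem[Wh]{Wh} M.~White, Injectivity radius and fundamental groups of hyperbolic 3-manifolds, Comm. Anal. Geom. 10 (2002).
\end{thebibliography}

\end{document}
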